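\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\tf}{\mathtt{f}}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\thh}{\mathtt{h}}

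\begin{document}
\title{$\mathrm{SL}_2$ tilting modules in the mixed case via paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in the path representation of the Temperley--Lieb category, we give a short proof of the theorem of Sutton--Tubbenhauer--Wedrich--Zhu that presents the category of $\mathrm{SL}_2$ tilting modules by a quiver with relations, for every field and every quantum parameter. The proof rests on a single congruence. The same congruence constructs the mixed Jones--Wenzl projectors and gives their fusion rule, so no character formulas are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\kk$ and an element $q\in\kk^{*}$, and let $\Tilt$ be the additive idempotent completion of the Temperley--Lieb category over $\kk$ with circle value $-q-q^{-1}$. For algebraically closed $\kk$ this is the category of tilting modules for (quantum) $\mathrm{SL}_2$. The main theorem of Sutton--Tubbenhauer--Wedrich--Zhu \cite[Theorem 3.21]{STWZ} presents $\Tilt$ by generators and relations. Its generators are nested caps and cups between mixed Jones--Wenzl (JW) projectors.

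We reprove this theorem for all $(\kk,q)$, with the same generators, scalars, basis and completeness statement. The argument is organized as follows.

In Section \ref{s:paths} we define the generic projectors as coordinate projections onto certain lattice paths. A generator then sends each path to zero or to an explicit multiple of one path, so any composite of generators can be read off.

In Section \ref{s:spec} we deal with the one real difficulty, which is to specialize such formulas to $\kk$. It is resolved by the congruence
\begin{equation}\label{eq:intro}
\frac{[x_i+k]}{[x_i]}\equiv\frac{[c_i+k]-2[k]L_i}{[c_i]}
\end{equation}
of Lemma \ref{l:key}. Here $c_i$ is the length of a straight piece of a path, $x_i$ is the signed height at its end, and $L_i$ is a cap followed by a cup. We deduce from \eqref{eq:intro} that the projectors specialize, which is \cite[Theorem 3.18]{STWZ}.

In Section \ref{s:quiver} we prove the presentation, Theorem \ref{t:main}. Each relation is checked directly and independently of the others. In particular, the two scalars of the zigzag relation are the two coefficients in \eqref{eq:intro}.

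In Section \ref{s:fusion} we observe that our construction of the projectors already contains the categorified fusion rule \cite[Theorem 4.8]{STWZ}.

\subsection*{Some background and earlier work}
At complex roots of unity the quiver was found by Andersen--Tubbenhauer \cite{AT}. In characteristic $p$ with $q=1$ the presentation is due to Tubbenhauer--Wedrich \cite{TW}, who used the projectors of Burrull--Libedinsky--Sentinelli \cite{BLS}. Their proof occupies \cite[Sections 3 and 4]{TW}. It develops a calculus of absorption and partial trace rules, and then establishes adjacency, overlap and zigzag relations and the structure of the endomorphism rings in a simultaneous induction. The proof in \cite{STWZ} lists the changes needed in the mixed case, and obtains the projectors from the tilting characters by lifting idempotents. We know of no other proof of the presentation. The projectors were constructed independently by Martin--Spencer \cite{MS}, from decomposition numbers.

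Several ingredients below are borrowed. The path representation is classical, see \cite{ABF,GHJ}. Goodman--Wenzl \cite{GW} specialized sums of path idempotents to complex roots of unity, and Orme\~no Bast\'ias--Ryom-Hansen \cite{ORH} studied the projectors of \cite{BLS} through seminormal forms. These two papers are the closest to ours in method. Checking relations in a seminormal form before specializing is also the strategy of Hu--Mathas \cite{HM} for quiver Hecke algebras. Finally, the use of unitriangularity for the basis and of rewriting for completeness follows \cite{TW,STWZ}. Our contribution is Lemma \ref{l:key} and its use in place of the simultaneous induction, the characters and the lifting.

\subsection*{Two remarks}
\begin{enumerate}[label=(\alph*)]
\item The only outside input to the proofs is the standard description of the Temperley--Lieb category, by crossingless matchings and by caps and cups modulo isotopy and circle relations, together with the Krull--Schmidt theorem. References to \cite{STWZ} serve to compare statements.
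\item One convention in the fusion rule of \cite{STWZ} needs adjusting, see Remark \ref{r:f}. The presentation is not affected.
\end{enumerate}

\section{Preliminaries}

This section fixes notation for digits and recalls the path representation.

\subsection{Digits and quantum numbers}
Write $[n]_y=y^{n-1}+y^{n-3}+\dots+y^{1-n}$ and $[-n]_y=-[n]_y$ for $n\geq0$. Let $p$ and $\ell$ be the least positive integers with $p=0$ and $[\ell]_q=0$ in $\kk$, or $\infty$ if there are none. Put $p^{(0)}=1$ and $p^{(i)}=p^{i-1}\ell$ for $i>0$. Every integer $v\geq1$ has a unique expansion $v=\sum_{i=0}^{j}a_ip^{(i)}$ with $0\leq a_0<\ell$, $0\leq a_i<p$ for $i>0$, and $a_j\neq0$. Only positions with $p^{(i)}<\infty$ occur, and $\infty$ divides only $0$. We call
\[
c_i=a_ip^{(i)}\quad\text{and}\quad v_i=c_j+c_{j-1}+\dots+c_i
\]
the \emph{parts} and the \emph{truncations} of $v$. A position $i$ is \emph{occupied} if $a_i\neq0$. For occupied $i<j$, let $i^+$ be the next larger occupied position.

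\begin{definition}
A \emph{stretch} is a non-empty set $[s,t)=\{s,\dots,t-1\}$. The \emph{minimal down-admissible stretches} for $v$ are the $[i,i^+)$, and a set $S$ is \emph{down-admissible} if it is a union of these. We then put $c_S=\sum_{i\in S}c_i$ and $v[S]=v-2c_S$. If $S$ is (minimal) down-admissible for $v$, then we call it (minimal) \emph{up-admissible} for $w=v[S]$, and write $v=w(S)$.
\end{definition}

The digits of $v$ are recovered from $w$ and $S$ from the lowest upwards, so $w(S)$ is well-defined. These are the notions of \cite[Definition 2.7]{STWZ}.

We often use the following \emph{borrowing rule}. If $S=[s,t)$ is down-admissible, then $v[S]$ has the digits of $c_t-c_S$ in the positions $s,\dots,t$, and the digits of $v$ elsewhere. Its digit at $t$ is $a_t-1$ and its digit at $s$ is non-zero. If $S$ is minimal, then the digits strictly in between are $p-1$. In particular, $v$ and $v[S]$ have the same minimal down-admissible stretches with minimum less than $s$.

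Fix a transcendental real number $z>0$, and write $[n]=[n]_z$ and $\langle n\rangle=z^n+z^{-n}$. Expanding in $z$ gives, for all integers $c,k,x$,
\begin{equation}\label{eq:qid}
[c][x+k]=[c+k][x]-[k][x-c],\qquad [x+c]+[x-c]=\langle c\rangle[x].
\end{equation}
Let $\OO\subset\R$ be the localization of $\Z[z^{\pm1}]$ at the kernel of $z\mapsto-q$. We get a homomorphism $\spe\colon\OO\to\kk$ whose kernel is the maximal ideal $\mm$. If $\ell<\infty$, then $\zeta=(-q)^\ell$ equals $\pm1$.

\begin{lemma}\label{l:num}
Let $P=p^{(i)}$, let $a$ be a non-zero digit for position $i$, and let $b\in\Z$. Then $[bP]/[aP]\in\OO$. It specializes to $[b]_{-q}/[a]_{-q}$ if $i=0$, and to $\zeta^{b-a}b/a$ if $i>0$. It lies in $\mm$ if and only if $p^{(i+1)}$ divides $bP$.
\end{lemma}

\begin{proof}
We have $[bP]/[aP]=[b]_{z^P}/[a]_{z^P}$. For $i>0$ use $\spe(z^P)=\zeta$ and $[b]_\zeta=\zeta^{b-1}b$. For $i=0$ use the minimality of $\ell$ and, if $\ell<\infty$, the identity $[b+\ell]_{-q}=\zeta[b]_{-q}$.
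\end{proof}

In the same notation we define
\[
\tg_i(a)=\spe\frac{[(a+1)P]}{[aP]},\quad \tf_i(a)=\spe\frac{-2[P]}{[aP]},\quad \tg_i(0)=\spe\langle P\rangle,\quad \tf_i(0)=0.
\]
For $i>0$ these do not depend on $i$ and we drop the index. Thus $\tg(a)=\zeta\frac{a+1}{a}$ and $\tf(a)=\zeta^{a+1}\frac{-2}{a}$ for $a\neq0$, and $\tg(0)=2\zeta$.

\subsection{Diagrams and their action on paths}
For $R\in\{\OO,\R,\kk\}$ let $\TL^R$ be the Temperley--Lieb category over $R$ with circle value $[2]$, which is $-q-q^{-1}$ in $\kk$. Its objects are numbers of strands, and its hom-spaces are free on the crossingless matchings. We read diagrams upwards and write $F^*$ for $F$ turned upside down. As in \cite{STWZ}, $\Tilt$ is by definition the additive idempotent completion of $\TL^\kk$.

A morphism of $\TL^\R$ is \emph{integral} if it lies in $\TL^\OO$, and can then be specialized to $\TL^\kk$. We write $F\equiv G$ if $F$ and $G$ are both integral and have the same specialization.

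A \emph{path of length $v$} is a map $\pi\colon\{0,\dots,v\}\to\Z$ with steps $\pm1$ such that $\pi(0)=0$ and $\pi(n)>0$ for $n>0$. We view $\pi(1),\dots,\pi(v)$ as labels of the $v$ regions cut out by $v-1$ strands, and also write a path as the word of its steps. Put $\rho(n)=\sqrt{[n]}>0$ for $n>0$. Let $\cap_{m,c}$ consist of $c$ nested caps around the $m$th region, with identity strands elsewhere. It acts on paths by
\begin{equation}\label{eq:cap}
\cap_{m,c}\,\pi=
\begin{cases}
\dfrac{\rho(\pi(m))}{\rho(\pi(m+c))}\,\pi^\circ&\text{if }\pi(m-k)=\pi(m+k)\text{ for }0\leq k\leq c,\\[6pt]
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\pi^\circ$ is $\pi$ without the $2c$ steps between $m-c$ and $m+c$. Cups act by the transposed matrices.

The \emph{depth} of a region in a matching is one plus the number of strands separating it from the leftmost region. The depths along the top and along the bottom form paths $\pi'$ and $\pi$ with a common endpoint. Every such pair arises from a unique matching $M(\pi',\pi)$, since the depths read around the boundary are the usual Dyck path of the matching. We order pairs of paths pointwise.

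\begin{proposition}\label{p:paths}
Formula \eqref{eq:cap} defines a linear functor on $\TL^\R$ with these properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix of $M(\pi',\pi)$ has a non-zero entry at $(\pi',\pi)$, and all its other non-zero entries are at smaller pairs.
\item The functor identifies $\Hom_{\TL^\R}(v-1,w-1)$ with the space of real matrices supported on the pairs $(\pi',\pi)$ of paths of lengths $w$ and $v$ with $\pi'(w)=\pi(v)$.
\end{enumerate}
Moreover, $F^*$ acts by the transpose of $F$, and $F\otimes\id$ acts by $F$ on the initial piece of a path.
\end{proposition}

\begin{proof}
Take \eqref{eq:cap} with $c=1$ as the definition. A circle in a region labeled $n$ acts by $([n+1]+[n-1])/[n]=[2]$, also for $n=1$. A wiggle in a strand between labels $n$ and $n'$ acts by $\frac{\rho(n)}{\rho(n')}\frac{\rho(n')}{\rho(n)}=1$. Distant caps and cups commute. So we have a functor, the final sentence holds, and \eqref{eq:cap} for general $c$ follows by telescoping.

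An entry of the matrix of a matching is a sum of positive terms. There is one term for each labeling of the regions by positive integers that extends the two given paths and changes by $\pm1$ across each strand. The depth is such a labeling, and it bounds every labeling in which the leftmost region has label $1$. This proves (a). All morphisms preserve endpoints, so (b) follows from (a) by triangularity.
\end{proof}

\section{Additive structure}

We now construct the projectors and determine the morphisms between them.

\subsection{Projectors, caps and cups}\label{s:paths}
A \emph{$v$-path} is a path of length $v$ that changes direction only at truncations of $v$. It is thus a word $\epsilon_j^{c_j}\cdots\epsilon_0^{c_0}$, with one sign $\epsilon_i$ for each occupied position and $\epsilon_j=+$. Each non-zero part exceeds the sum of all lower parts. Hence every choice of the remaining signs gives a path, and distinct $v$-paths have distinct endpoints.

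The $v$-paths are indexed by the down-admissible sets: the path $\pi_S$ descends exactly on the parts with positions in $S$, and ends at $v[S]$. For a $v$-path $\pi$ we write $h_i=\pi(v_i)$.

\begin{definition}
Let $e_{v-1}\in\End_{\TL^\R}(v-1)$ be the morphism that fixes the $v$-paths and kills all other paths. For a down-admissible stretch $S=[s,t)$ put
\[
\cap_S=\cap_{v_t,c_S},\qquad D_S=e_{v[S]-1}\cap_Se_{v-1},\qquad U_S=D_S^*,\qquad L_S=U_SD_S.
\]
For a general down-admissible set $S$, we define $\cap_S$ and $D_S$ by composing those of its minimal stretches, applying the highest first, and define $U_S$ and $L_S$ as before. We abbreviate $L_i=L_{[i,i^+)}$ and put $L_j=0$.
\end{definition}

\begin{remark}
The morphism $e_{v-1}$ is the semisimple projector of \cite[Definition 3.12]{STWZ}, whose formal variable is our $-z$. Indeed, the classical JW projector is the projection onto the straight path, as the latter is a non-zero idempotent killed by all caps and cups. The light ladder $\tilde{\mathrm d}$ of $\pi_S$ is built from left to right, with a JW projector for each ascending step and a cap for each descending step. So it kills every path except $\pi_S$, and the idempotent multiple of $\tilde{\mathrm d}^*\tilde{\mathrm d}$ is the projection onto $\pi_S$. The projector in \cite{STWZ} is the sum of these idempotents.
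\end{remark}

The \emph{window} of $[s,t)$ in a $v$-path consists of the steps belonging to the parts $c_t,\dots,c_s$.

\begin{lemma}\label{l:spike}
Let $S=[s,t)$ be down-admissible for $v$. Then $D_S=\cap_Se_{v-1}$. This morphism rewrites the window of a $v$-path by
\[
\epsilon^{c_t}(-\epsilon)^{c_S}\longmapsto\frac{\rho(h_t)}{\rho(h_s)}\,\epsilon^{c_t-c_S},
\qquad\text{e.g.}\quad
\begin{tikzpicture}[baseline=12pt,scale=0.35]
\draw[thick] (0,0)--(3,3)--(4,2);
\draw[dotted] (2,2)--(4,2);
\node[above] at (3,3) {$\scriptstyle h_t$};
\node[right] at (4,2) {$\scriptstyle h_s$};
\node at (7,1.5) {$\rightsquigarrow$};
\draw[thick] (8,0)--(10,2);
\node[right] at (10,2) {$\scriptstyle h_s$};
\end{tikzpicture}
\]
and kills the $v$-paths whose window is not of this form. The morphism $U_S$ reverses the rewriting, with the same factor, and kills the $v[S]$-paths whose window is not straight. Neither changes the heights outside the window.
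\end{lemma}

\begin{proof}
A $v$-path is straight on the $c_t>c_S$ steps before $v_t$, so \eqref{eq:cap} shows that $\cap_S$ acts as stated. By the borrowing rule, the resulting paths are exactly the $v[S]$-paths with straight window. Hence $e_{v[S]-1}$ can be omitted, and transposing gives the claim on $U_S$.
\end{proof}

It follows that $D_S=\cap_Se_{v-1}$ for all down-admissible sets. For a non-minimal stretch the two definitions of $D_S$ agree, because the successive caps are nested.

\subsection{Specializing the projectors}\label{s:spec}
Since $v$-paths have distinct endpoints, Proposition \ref{p:paths}(b) identifies $e_{v-1}\End_{\TL^\R}(v-1)e_{v-1}$ with the commutative algebra of real functions on $v$-paths. For occupied $i$ consider the functions
\[
x_i=\epsilon_ih_i,\qquad\gamma_i=\frac{[x_{i^+}]}{[x_i]}\ \ (i<j),\qquad\gamma_j=0,\qquad K_i=L_i+\gamma_i.
\]
For $i<j$, Lemma \ref{l:spike} gives
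\begin{equation}\label{eq:LK}
(x_i,\,L_i,\,K_i)=
\begin{cases}
\big(c_i+x_{i^+},\ 0,\ [h_{i^+}]/[h_i]\big)&\text{if }\epsilon_i=\epsilon_{i^+},\\
\big(c_i-x_{i^+},\ [h_{i^+}]/[h_i],\ 0\big)&\text{if }\epsilon_i\neq\epsilon_{i^+}.
\end{cases}
\end{equation}

Suppose that $e_{v-1}$ is integral. Then $R_v=e_{v-1}\End_{\TL^\OO}(v-1)e_{v-1}$ is an $\OO$-algebra that is finitely generated as a module. It contains all $L_S=e_{v-1}\cap_S^*\cap_Se_{v-1}$, and the kernel of specialization on it is $\mm R_v$. By Nakayama's lemma, an element of $R_v$, or a square matrix over $R_v$, is invertible as soon as it is invertible modulo $\mm$.

The following lemma is the core of the paper.

\begin{lemma}\label{l:key}
Suppose that $e_{v-1}$ is integral, and let $i$ be occupied. Then $\gamma_i\equiv0$, and hence $K_i\equiv L_i$ and $L_i^2\equiv L_iK_i=0$. Moreover,
\begin{equation}\label{eq:key}
\frac{[x_i+k]}{[x_i]}\equiv\frac{[c_i+k]-2[k]L_i}{[c_i]}\qquad\text{for all }k\in p^{(i)}\Z.
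\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:LK} we have $[x_i-c_i]/[x_i]=\gamma_i+2L_i$, and this also holds for $i=j$. So the first identity in \eqref{eq:qid} reads
\begin{equation}\label{eq:exact}
\frac{[x_i+k]}{[x_i]}=\frac{[c_i+k]-[k](\gamma_i+2L_i)}{[c_i]}\qquad\text{for all }k\in\Z.
\end{equation}
By Lemma \ref{l:num} it remains to prove $\gamma_i\equiv0$. We use descending induction, starting from $\gamma_j=0$.

Let $t=i^+$. The second identity in \eqref{eq:qid} and \eqref{eq:LK} give $[x_t+c_i]/[x_i]=1-\langle c_i\rangle L_i$. The left side is $\gamma_i\cdot[x_t+c_i]/[x_t]$. Inserting \eqref{eq:exact} for the position $t$ and $k=c_i$, we get
\[
\gamma_i\cdot\Big(\frac{[c_t+c_i]}{[c_i]}-\gamma_t-2L_t\Big)=\frac{[c_t]}{[c_i]}\,\big(1-\langle c_i\rangle L_i\big).
\]
By Lemma \ref{l:num}, the fraction on the left is a unit of $\OO$ and the fraction on the right lies in $\mm$. By induction $\gamma_t\equiv0\equiv L_t^2$, so the bracket on the left is invertible in $R_v$. Thus $\gamma_i\in\mm R_v$.
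\end{proof}

Let $\mathrm{tl}(v)$ be the lowest position at which the digit of $v$ is not the largest one allowed.

\begin{theorem}\label{t:int}
Every $e_{v-1}$ is integral.
\end{theorem}

\begin{proof}
We have $e_0=\id$. Assume that $e_0,\dots,e_{v-1}$ are integral. The morphism $e_{v-1}\otimes\id_1$ projects onto the paths of length $v+1$ that turn only at truncations of $v$, including $v_0=v$. The truncations of $v+1$ are $v+1$ and the $v_i$ with $i>\mathrm{tl}(v)$. Sorting paths by their last turn therefore gives an orthogonal decomposition
\begin{equation}\label{eq:dec}
e_{v-1}\otimes\id_1=e_v+\sum_{i\leq\mathrm{tl}(v),\ a_i\neq0}\Pi_i,
\end{equation}
where $\Pi_i$ projects onto those paths whose last turn is at $v_i$. We show that each $\Pi_i$ is integral.

Put $P=p^{(i)}$, $u=v_i=v+1-P$ and $m=u-P$. The paths in question are obtained from a $u$-path $\pi$ by retracing its last $P$ steps; call the result $\hat\pi$. If $m=0$, this ends at height $0$ and is not a path, so $\Pi_i=0$. For $m>0$ consider the integral morphism
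\[
d=\cap_{u,P}(e_{u-1}\otimes\id_P).
\]
It sends $\hat\pi$ to $\frac{\rho(\pi(u))}{\rho(\pi(m))}\,\pi|_m$, where $\pi|_m$ is the $m$-path formed by the first $m$ steps of $\pi$, and it kills all other paths.

\emph{Case $a_i>1$.} The map $\pi\mapsto\pi|_m$ is a bijection onto the $m$-paths. As functions on $m$-paths we have, by \eqref{eq:key},
\begin{equation}\label{eq:gram1}
dd^*=\frac{[x_i+P]}{[x_i]}\equiv\frac{[a_iP]-2[P]L_i}{[(a_i-1)P]}.
\end{equation}
This is invertible in $R_m$, by Lemma \ref{l:num} and $L_i^2\equiv0$. Put $F=d$.

\emph{Case $a_i=1$.} Each $m$-path has two preimages, with $\pi(u)=\pi(m)\pm P$, so $dd^*=\langle P\rangle$ by \eqref{eq:qid}. Put $b=d(L_i\otimes\id_P)$ with $L_i\in R_u$. The function $L_i$ is zero on one preimage and $[\pi(m)]/[\pi(u)]$ on the other, so $bd^*=db^*=1$. Also $bb^*\equiv0$, since $L_i^2\equiv0$. Thus $F=\binom{d}{b}$ satisfies
\begin{equation}\label{eq:gram2}
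FF^*\equiv\begin{pmatrix}\langle P\rangle&1\\1&0\end{pmatrix},
\end{equation}
so that $FF^*$ is invertible over $R_m$.

In both cases $F=F\Pi_i$ maps the image of $\Pi_i$ onto one, respectively two, copies of the span of the $m$-paths. Counting dimensions shows that it does so bijectively. Hence $\Pi_i=F^*(FF^*)^{-1}F$, which is integral.
\end{proof}

The specialization $E_{v-1}$ of $e_{v-1}$ is the \emph{mixed JW projector}, and its image in $\Tilt$ is denoted $T(v-1)$. We keep the symbols $D_S$, $U_S$ and $L_S$ for the specialized morphisms.

\begin{proposition}\label{p:basis}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The morphisms $U_{S'}D_S$, for $S$ and $S'$ down-admissible for $v$ and $w$ with $v[S]=w[S']$, form a basis of $\Hom_{\Tilt}(T(v-1),T(w-1))$.
\item The $T(v-1)$ are the indecomposable objects of $\Tilt$, each occurring once up to isomorphism.
\end{enumerate}
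\end{proposition}

\begin{proof}
(a) Precomposing a matching with $\cap_{m,c}$ inserts a peak $+^c-^c$ with tip at $m$ into its bottom path. The factors of $\cap_S$ remove peaks from $\pi_S$, one at a time, until the straight path remains. Hence $\cap_{S'}^*\cap_S=M(\pi_{S'},\pi_S)$, and
\[
U_{S'}D_S=e_{w-1}M(\pi_{S'},\pi_S)e_{v-1}.
\]
The two projectors merely erase some matrix entries, and they keep the one at $(\pi_{S'},\pi_S)$. By Proposition \ref{p:paths}(a) and Theorem \ref{t:int}, $U_{S'}D_S$ is therefore $M(\pi_{S'},\pi_S)$ plus an $\OO$-linear combination of smaller matchings. This gives linear independence over $\kk$.

Conversely, let $G=e_{w-1}Ge_{v-1}$ be integral, and let $M(\pi',\pi)$ be maximal among the matchings occurring in $G$. The entry of $G$ at $(\pi',\pi)$ is then non-zero, so $\pi'$ is a $w$-path and $\pi$ is a $v$-path. Subtracting an $\OO$-multiple of the corresponding $U_{S'}D_S$ and repeating, we see that our morphisms span over $\OO$, and hence over $\kk$.

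(b) The algebra $\End(T(v-1))$ is commutative and spanned by $1$ and the $L_S$ with $S\neq\emptyset$. Let $S_0=[i,i^+)$ be the highest minimal stretch in $S$, and write $L_S=U_{S_0}\phi D_{S_0}$ with $\phi\in R_{v[S_0]}$. Since $\phi$ commutes with $D_{S_0}U_{S_0}$, we get
\[
L_S^2=U_{S_0}\phi^2D_{S_0}L_i\equiv U_{S_0}\phi^2D_{S_0}K_i=0.
\]
So the algebra is local. By the proof of (a), $E_{v-1}$ is the identity plus matchings with fewer through strands. Thus $E_{v-1}$ does not factor through a sum of objects with fewer strands, whereas $\id-E_{v-1}$ does. The claim follows by induction on $v$ and the Krull--Schmidt theorem.
\end{proof}

\subsection{The quiver with relations}\label{s:quiver}
By Proposition \ref{p:basis}(b), $\Tilt$ is equivalent to the category of finitely generated projective right modules over the locally unital algebra
\[
\mathtt{Z}=\bigoplus_{v,w\geq1}\Hom_{\Tilt}\big(T(v-1),T(w-1)\big).
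\]
Let $\mathsf d(S,S')$ be the least distance between an element of $S$ and an element of $S'$. The symbols $\tf_S$, $\tg_S$ and $\thh_S$ stand for $\tf(a)$, $\tg(a)$ and $\tg(a-1)$, where $a$ is the digit in position $\max(S)+1$ of the vertex $v$ at which the symbol is placed.

\begin{theorem}[{\cite[Theorem 3.21]{STWZ}}]\label{t:main}
The algebra $\mathtt Z$ has a presentation with generators $E_{v-1}$, $D_SE_{v-1}$ and $U_{S'}E_{v-1}$, where $v\geq1$, and $S$ and $S'$ run over the minimal down- and up-admissible stretches for $v$, and with the following relations. In \textup{(2)--(6)} the left sides are composable pairs of generators, and on the right a non-minimal stretch abbreviates the corresponding product of generators.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=4pt]
\item \emph{Idempotents.} The $E_{v-1}$ are orthogonal idempotents, and each generator absorbs the idempotents of its source and its target. We omit them below.
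\item \emph{Containment.} For $S'\subset S$: $\ D_{S'}D_S=0$ and $U_SU_{S'}=0$.
\item \emph{Far-commutativity.} For $\mathsf d(S,S')>1$:
\[
D_SD_{S'}=D_{S'}D_S,\qquad D_SU_{S'}=U_{S'}D_S,\qquad U_SU_{S'}=U_{S'}U_S.
\]
\item \emph{Adjacency.} For $\min(S')=\max(S)+1$:
\begin{gather*}
D_{S'}U_S=D_{S\cup S'},\qquad D_SU_{S'}=U_{S\cup S'},\\
D_{S'}D_S=U_SD_{S'}\thh_S,\qquad U_SU_{S'}=\thh_SU_{S'}D_S.
\end{gather*}
\item \emph{Overlap.} For $\min(S')=\max(S)=n$ and $S'\not\subset S$:
\[
D_{S'}D_S=U_{\{n\}}D_SD_{S'\setminus\{n\}},\qquad U_SU_{S'}=U_{S'\setminus\{n\}}U_SD_{\{n\}}.
\]
\item \emph{Zigzag.} At the vertex $v$:
\[
D_SU_S=U_{\overline S}D_{\overline S}\,\tg_S+U_TU_{\overline S}D_{\overline S}D_T\,\tf_S.
\]
Here $\overline S$ is the smallest down-admissible set for $v$ containing $S$, and $T$ is the lowest minimal down-admissible stretch above $\overline S$. A term is omitted if one of its sets does not exist.
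\end{enumerate}
\textup{(Basis)} The words $E_{w-1}U_{S'_l}\cdots U_{S'_1}D_{S_1}\cdots D_{S_k}E_{v-1}$ with $k,l\geq0$, $S'_l>\dots>S'_1$ and $S_1<\dots<S_k$ form a basis of $E_{w-1}\mathtt ZE_{v-1}$.

\smallskip\noindent
\textup{(Complete)} Relations \textup{(1)--(6)} suffice to express every word in the generators in this basis.
\end{theorem}

\begin{proof}
By the borrowing rule, the words in (Basis) are the morphisms of Proposition \ref{p:basis}(a). Lemma \ref{l:rel} below shows that the relations hold, and Lemma \ref{l:complete} proves (Complete). So the algebra defined by the presentation maps to $\mathtt Z$, and a spanning set maps to a basis. Hence this map is an isomorphism.
\end{proof}

\begin{lemma}\label{l:rel}
Relations \textup{(1)--(6)} hold in $\mathtt Z$.
\end{lemma}

\begin{proof}
We compute over $\R$, using Lemma \ref{l:spike} throughout. Relation (1) is clear, and of two relations exchanged by $*$ it suffices to prove one.

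\smallskip
\emph{Containment and far-commutativity.} After applying $D_S$, a path is straight in the window of $S$. For $S'\subset S$ it is therefore killed by $D_{S'}$. If $\mathsf d(S,S')>1$, then the two windows have no step in common, so the two rewritings commute.

\smallskip
\emph{Adjacency and overlap.} Let $v$ be the largest vertex on the left side, and write $S=[s,t)$. Since $t\in S'$, the position $t$ is not leading in $v$. So $v$ has consecutive occupied positions $r>t>s$, whose parts we call $A$, $B$, $C$. Put $T=[t,r)$ and $P=p^{(t)}$. Only the steps of these three parts change, and we display only those.

The $v$-paths not killed by $D_T$ are $\pi^\eta=\epsilon^A(-\epsilon)^B\eta^C$ with $\epsilon,\eta=\pm$. With $H=h_r$ and $h=h_t$ we have
\[
D_T\,\pi^\eta=\frac{\rho(H)}{\rho(h)}\,\epsilon^{A-B}\eta^C.
\]

In the first relation of (4) we have $S'=T$. Both sides kill all $v[S]$-paths except those of the form $\epsilon^A(-\epsilon)^{B-C}$. The morphism $U_S$ sends such a path to $\frac{\rho(h)}{\rho(h+\epsilon C)}\pi^\epsilon$. So both sides send it to $\frac{\rho(H)}{\rho(h+\epsilon C)}\epsilon^{A-B+C}$, and they are equal.

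It remains to treat $D_{S'}D_S$. Here $S'$ reflects the highest non-zero part of $B-C$, which we write as $B-N$. The borrowing rule leaves two cases.
\begin{itemize}
\item Adjacency: $a_t>1$, $S'=T$ and $N=P$.
\item Overlap: $a_t=1$ and $S'=[t-1,r)$. Here $N=C$ if $s=t-1$, and $N=p^{(t-1)}$ otherwise.
\end{itemize}
In the target $w=v[S][S']$, the sum $A+B+C$ is replaced by $(A-B)+N+(N-C)$. The possibly empty set $Q=S\setminus S'$ is down-admissible for $w$. It reflects $N-C$, so that $w[Q]=v[T]$. Put $\omega^\eta=\epsilon^{A-B}\eta^N(-\eta)^{N-C}$. Then
\begin{equation}\label{eq:UD}
U_QD_T\,\pi^\eta=\mu_\eta\,\omega^\eta,\qquad\mu_\eta=\frac{\rho(H)}{\rho(h)}\cdot\frac{\rho(h+\eta N)}{\rho(h+\eta C)},
\end{equation}
with one exception. For $a_t>1$ the window of $Q$ in a $v[T]$-path also contains the last $(p-a_t)P$ steps of $\epsilon^{A-B}$, so $\pi^{-\epsilon}$ is killed. In both cases $D_{S'}D_S$ kills all $v$-paths other than the $\pi^\epsilon$, and
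\begin{equation}\label{eq:DD}
D_{S'}D_S\,\pi^\epsilon=\frac{\rho(h)}{\rho(h+\epsilon C)}\cdot\frac{\rho(H)}{\rho(h+\epsilon N)}\,\omega^\epsilon=\frac{[h]}{[h+\epsilon N]}\,\mu_\epsilon\,\omega^\epsilon.
\end{equation}

Suppose that $a_t>1$. On $\pi^\epsilon$ we have $x_t=-\epsilon h$ and $K_t=0$. The latter gives $D_TD_SL_t\equiv D_TD_SK_t=0$. Comparing \eqref{eq:UD} with \eqref{eq:DD} and applying \eqref{eq:key}, we get
\[
U_SD_T=D_TD_S\,\frac{[x_t-P]}{[x_t]}\equiv\frac{[B-P]}{[B]}\,D_TD_S.
\]
The last scalar specializes to $\tg(a_t-1)^{-1}$, which proves (4).

Suppose that $a_t=1$. Then $w$ has the parts $(p-1)P$ and $N$ in the positions $t$ and $t-1$. The morphism $D_SD_T=D_{S\cup T}$ kills all $v$-paths other than the $\pi^{-\epsilon}$, and
\[
U_{\{t-1\}}D_SD_T\,\pi^{-\epsilon}=\frac{\rho(H)}{\rho(h-\epsilon C)}\cdot\frac{\rho(h)}{\rho(h-\epsilon N)}\,\omega^{-\epsilon}=\frac{[h]}{[h-\epsilon N]}\,\mu_{-\epsilon}\,\omega^{-\epsilon}.
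\]
The function $\gamma_{t-1}\in R_w$ takes the value $\epsilon\eta[h]/[h+\eta N]$ on $\omega^\eta$. Together with \eqref{eq:UD} and \eqref{eq:DD} this gives
\[
D_{S'}D_S-U_{\{t-1\}}D_SD_T=\gamma_{t-1}U_QD_T\equiv0,
\]
which proves (5).

\smallskip
\emph{Zigzag.} First let $X$ be any down-admissible stretch for $v$, with occupied positions $i_1>\dots>i_k$. By \eqref{eq:LK} and telescoping,
\begin{equation}\label{eq:loops}
L_X=L_{i_1}K_{i_2}\cdots K_{i_k}\equiv L_{i_1}L_{i_2}\cdots L_{i_k}.
\end{equation}
Now let $S=[s,t)$ be minimal up-admissible for $v$. Put $P=p^{(t)}$, and let $a=a_t$ be the digit of $v$, so that $v(S)$ has the part $B=(a+1)P$ in position $t$. All positions in $S$ are occupied in $v$. The hull $\overline S$ exists unless $j\in S$, and it is then the union of the $[i,i^+)$ for $i\in S$. As $L_j=0$, we obtain $U_{\overline S}D_{\overline S}\equiv\prod_{i\in S}L_i$ from \eqref{eq:loops} in either case, reading an omitted term as zero.

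Let $n$ be the highest occupied position of $v$ with $n\leq t$. The function $D_SU_S$ vanishes unless $\epsilon_s=\dots=\epsilon_n$, and then its value is $[x_n+B-c_n]/[x_s]$. By \eqref{eq:LK} and \eqref{eq:key} this means that
\[
D_SU_S=\frac{[x_n+B-c_n]}{[x_n]}\prod_{s\leq i<n}K_i\equiv\frac{[B]-2[B-c_n]L_n}{[c_n]}\prod_{s\leq i<n}L_i.
\]
If $a>0$, then $n=t$ and $c_n=aP$, so the last fraction specializes to $\tg(a)+\tf(a)L_t$. Here $\overline S=S$. If $t=j$, then $T$ does not exist and $L_t=0$. Otherwise $T=[t,t^+)$, and $L_t\prod_{i\in S}L_i\equiv L_{S\cup T}=U_TU_SD_SD_T$ by \eqref{eq:loops}. This gives (6).

If $a=0$, then $n=t-1$ and $B=P$. Since $[P]/[c_n]\in\mm$ and $[P-c_n]=z^{c_n}[P]-z^P[c_n]$, the fraction specializes to $2\zeta L_{t-1}=\tg(0)L_{t-1}$. As $\tf(0)=0$, this gives (6) again.
\end{proof}

\begin{lemma}\label{l:complete}
The statement \textup{(Complete)} holds.
\end{lemma}

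\begin{proof}
By (1) we need only consider composable words. Call two consecutive letters a \emph{bad pair} if they are of the form $D_SU_{S'}$, or if they are $D_{S'}D_S$ or $U_SU_{S'}$ with $\min(S')\geq\min(S)$. By the borrowing rule, a word without bad pairs is one of the words in (Basis).

We claim that the relations turn a bad pair with middle vertex $u$ into a linear combination of words that first descend and then ascend, and whose inner vertices are all less than $u$.

For $D_SU_{S'}$, both stretches are minimal down-admissible for $u$. They are equal, adjacent or distant, so (6), (4) or (3) applies. The claim holds because both ends of the pair are less than $u$.

For $D_{S'}D_S$, let $v$ be the source and $S=[s,t)$, so that $u=v-2c_s$. All positions in $S$ are occupied in $u$. So either $S'\subset S$ and (2) applies, or $\min(S')\geq t-1$. In the latter case we apply (5), (4) or (3), according as $\min(S')$ is $t-1$, $t$ or larger. The new word starts with a step to $v-2c_i<u$, for some occupied $i\geq t$, and it ends at a vertex less than $u$. This proves the claim for this pair, and $U_SU_{S'}$ is symmetric.

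Give a word the weight $\sum3^n$, summed over its inner vertices $n$ with multiplicity. A word that first descends and then ascends visits each vertex at most twice, and $2\sum_{1\leq n<u}3^n<3^u$. So rewriting a bad pair produces words of smaller weight, and the process terminates.
\end{proof}

\section{Monoidal structure}\label{s:fusion}

Finally, we specialize \eqref{eq:dec}. Let $I$ be the set of occupied positions $i\leq\mathrm{tl}(v)$, without $j$ if $a_j=1$. For $i\in I$ put $P=p^{(i)}$. We use the specializations of the morphisms from the proof of Theorem \ref{t:int}, namely
\[
d=\cap_{v_i,P}(E_{v-P}\otimes\id_P)\qquad\text{and, if }a_i=1,\qquad b=d(L_i\otimes\id_P).
\]
By Lemma \ref{l:spike} we also have $b=E_{v-2P}(D_{[i,i^+)}\otimes\id_P)$, which is how $b$ is drawn in \cite[Definition 4.7]{STWZ}. Note that $dd^*$ is the partial trace of $E_{v-P}$ over its last $P$ strands.

\begin{theorem}[{\cite[Theorem 4.8]{STWZ}}]\label{t:fusion}
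\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a decomposition into orthogonal primitive idempotents
\[
E_{v-1}\otimes\id_1=E_v+\sum_{i\in I,\ a_i=1}(\mathrm A_i+\mathrm A_i')+\sum_{i\in I,\ a_i>1}\mathrm B_i.
\]
Here, for any choice of $\alpha,\beta\in\kk$ with $\tg_i(0)+\alpha+\beta=0$,
\[
\mathrm A_i=b^*(d+\alpha b),\qquad\mathrm A_i'=(d+\beta b)^*b,\qquad\mathrm B_i=\frac{d^*d-\tf_i(a_i)\,d^*L_id}{\tg_i(a_i-1)}.
\]
Each of these three has image isomorphic to $T(v-2P)$.
\item For $i\in I$ we have $dd^*=\tg_i(a_i-1)E_{v-2P}+\tf_i(a_i-1)L_i$, where the last term is omitted if $a_i=1$ or $i=j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is the specialization of \eqref{eq:gram1} and of the top left entry of \eqref{eq:gram2}. For (a) we specialize $\Pi_i=F^*(FF^*)^{-1}F$.

Let $a_i>1$. Since $L_i^2=0$ and $\tf_i(a_i-1)/\tg_i(a_i-1)=\tf_i(a_i)$, the inverse of $dd^*$ is $(1-\tf_i(a_i)L_i)/\tg_i(a_i-1)$. So $\Pi_i$ specializes to $\mathrm B_i$, and $d$ identifies its image with $T(v-2P)$.

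Let $a_i=1$. Inverting \eqref{eq:gram2} shows that $\Pi_i$ specializes to $b^*d+d^*b-\tg_i(0)b^*b=\mathrm A_i+\mathrm A_i'$. Also by \eqref{eq:gram2},
\[
(d+\alpha b)b^*=E_{v-2P}=b(d+\beta b)^*,\qquad(d+\alpha b)(d+\beta b)^*=0=bb^*.
\]
Hence $\mathrm A_i$ and $\mathrm A_i'$ are orthogonal idempotents with image isomorphic to $T(v-2P)$. All summands are primitive by Proposition \ref{p:basis}(b).
\end{proof}

\begin{remark}\label{r:f}
Our scalars agree with those of \cite{STWZ}, except that there $\tf_i(a)$ is set to zero at the largest digit, $a=\ell-1$ or $a=p-1$. This value never occurs in Theorem \ref{t:main}. It does occur in $\mathrm B_i$, where the uniform formula for $\tf_i$ has to be used. For example, let $p=3$, $q=1$ and $v=5$. Then $dd^*=\tg_0(1)E_3-2L_0$ with $L_0\neq0$, so $d^*d/\tg_0(1)$ is not idempotent.
\end{remark}

\end{document}
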